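\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\alg}{ALG}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\load}{load}
\newcommand{\E}{\mathbb{E}}

\title{Order Selection on Laminar Matroids:\\ From $1-1/e$ to the Hill--Kertz Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the order-selection Prophet Inequality, an algorithm inspects independent random values in an order of its choice, and decides on the spot whether to keep each one. For a single item, the best competitive ratio is now known to lie within $0.0005$ of the Hill--Kertz constant $\Gamma\approx0.7454$. Under a matroid constraint, even one given by nested capacities, the known guarantee for arbitrary distributions is essentially $1-1/e\approx0.632$. We close more than $90\%$ of this gap for all laminar and all series-parallel matroids, with an algorithm of competitive ratio $0.7389\ldots$ whose order and thresholds are fixed in advance. If no element belongs to the optimum with probability more than $\varepsilon$, the ratio is at least $\Gamma-7\varepsilon$, so $\Gamma$ is the exact answer in large markets. The same bounds hold for the revenue of sequential posted prices. The main tool is a new sharp inequality which compares the ranks of two random subsets of a matroid.
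\end{abstract}

\section{Introduction}

A seller meets buyers one at a time and must decide immediately whether to serve each of them. The values of the buyers are independent, and their distributions are known. A prophet inequality compares the seller's expected profit with that of a prophet who sees all values beforehand. An algorithm is \textit{$c$-competitive} if it always earns a fraction $c$ of what the prophet earns. The best possible $c$ depends on the order of the buyers, and on which sets of buyers can be served together.

With one item for sale, the effect of the order is fairly well understood. An adversarial order allows $1/2$. A uniformly random order gives the Prophet Secretary problem \cite{EHLM}. Here Azar, Chiplunkar, and Kaplan \cite{ACK} showed that $1-1/e$ can be beaten, and the ratio is between $0.688$ \cite{CHLT} and $0.7235$ \cite{GMS}. Azar et al.\ also pointed to the question of whether a seller who \textit{chooses} the order can do better than with a random one. She can: Peng and Tang \cite{PT26} recently reached $0.745$. This is nearly optimal, since the order is irrelevant for identical distributions, where the optimal ratio is the constant $\Gamma=0.7454\ldots$ of Hill and Kertz \cite{HK,Kertz}.

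Order selection was, however, brought into mechanism design for sellers who face a \textit{matroid} constraint \cite{CHMS,Yan}, and there the picture has hardly changed since 2011. Yan \cite{Yan} proved the ratio $1-1/e$, and an algorithm of Esfandiari and Hajiaghayi \cite{EH} improves it by about $10^{-6}$. We know of no better bound for \textit{laminar} matroids, the standard model of a seller with nested capacities, such as limits per store, per region, and overall. Matroids are exactly as hard as a single item in adversarial order \cite{KW} and in the secretary problem \cite{Abdi}. It is natural to ask whether the same is true of order selection.

\subsection{Our results}

A matroid is \textit{laminar} if its independent sets are defined by capacities on a family of sets, any two of which are nested or disjoint. It is \textit{series-parallel} if it is the graphic matroid of a multigraph without a $K_4$ minor. A \textit{fixed-threshold algorithm} commits to an order and to one threshold per element before it sees any value. It accepts every element which passes its threshold and keeps the accepted set independent.

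\begin{theorem}\label{thm_all}
For every laminar or series-parallel matroid and all independent non-negative values, there is a fixed-threshold algorithm with competitive ratio at least $\Gamma_0\approx0.7389$.
\end{theorem}

Here $\Gamma_0$ is the constant of a one-dimensional estimate from \cite{PT26}, stated below as Proposition \ref{prop_PT}. We also give a self-contained proof with $0.73$ in place of $\Gamma_0$. Either number is larger than $0.7235$. Hence choosing the order is strictly better than a random order for these classes, even if the random-order algorithm is fully adaptive.

Call an instance \textit{$\varepsilon$-small} if every element belongs to the prophet's solution with probability at most $\varepsilon$. For such instances we obtain the optimal constant.

\begin{theorem}\label{thm_small}
On every $\varepsilon$-small instance with a laminar or series-parallel matroid, some fixed-threshold algorithm has competitive ratio at least $\Gamma-7\varepsilon$. For no $\varepsilon>0$ can any algorithm guarantee more than $\Gamma$ on all such instances.
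\end{theorem}

Theorem \ref{thm_small} does not require the distributions to be identical or related, and it places no condition on the capacities or on the depth of nesting. Both guarantees carry over to the revenue of sequential posted prices (Corollary \ref{cor_rev}).

Two limits should be stated plainly. We do not determine the constant for random order, and we do not handle all matroids. Our proof reduces the case of general matroids to a single inequality, which mentions neither values nor algorithms. We can prove this inequality for the two classes above.

\subsection{Our techniques}

In a single-item auction, the optimal i.i.d.\ rule lowers its threshold over time. When the threshold reaches the $\theta$-quantile of the maximum, the item is still unsold with probability $1-\Gamma\varphi(\theta)$, where $\varphi(\theta)=1-\theta+\theta\ln\theta$. Peng and Tang \cite{PT26} turn this curve into a random threshold for each buyer. We use their rule unchanged, treating each element as if it were in a single-item auction against the value that it must beat to enter the optimum.

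The difficulty is that different elements now face different competitors. An element may be spanned by many others whose thresholds lie at unrelated quantiles, so it need not be available as often as the curve requires. We therefore do not argue element by element. We show that if the elements which pass their thresholds had too little rank, there would be a random set which spans every relevant element with high probability and still has small rank.

Our rank inequality (Theorem \ref{thm_rank}) rules out such a set. It holds with equality in rank one, which is why nothing is lost. To prove it, we take a worst violation and find an element whose contraction leaves a violation at least as large. The first-order conditions and Harris' inequality bound the effect of the contraction. The structure of the matroid is needed only to locate the element.

\subsection{Related Work}

\noindent\textbf{IID Prophet Inequalities:} The constant $\Gamma$ comes from Hill and Kertz \cite{HK} and Kertz \cite{Kertz}, and Correa et al.\ \cite{CFHOV} attain it for every number of buyers. Abolhassani et al.\ \cite{AEEHK} and Liu et al.\ \cite{LPPSS} approach it in large single-item markets with non-identical buyers. Theorem \ref{thm_small} is a matroid counterpart of their results for order selection.

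\noindent\textbf{Best order, one item:} After the bounds of Beyhaghi et al.\ \cite{BGLPS}, Peng and Tang \cite{PT22}, and Bubna and Chiplunkar \cite{BC}, Peng and Tang \cite{PT26} proved $0.7389$ analytically and $0.745$ with computer assistance. Their paper is the closest to ours. Section \ref{sec_old} describes their analytic construction. We do not know how to transfer their computer-assisted one.

\noindent\textbf{Matroids:} Fixing thresholds and then sorting the buyers goes back to Chawla et al.\ \cite{CHMS} and Yan \cite{Yan}. Yan's analysis compares with the ex-ante relaxation, against which $1-1/e$ is optimal. For uniform and partition matroids, \cite{Yan,BGLPS,PT26} already give bounds as good as Theorem \ref{thm_all}. What is new here is the treatment of overlapping constraints. In random order, Ehsani et al.\ \cite{EHKS} obtain $1-1/e$ for all matroids. Esfandiari and Hajiaghayi \cite{EH} improve this slightly, and obtain $0.6767$ for i.i.d.\ values. Their i.i.d.\ proof, like our Lemma \ref{lem_thin}, relies on the inequality in Lemma \ref{lem_ifra}.

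\subsection{Organization of the paper}

Section \ref{sec_prelim} fixes the notation, and Section \ref{sec_old} reviews the single-item construction. Section \ref{sec_alg} contains the algorithm, the rank inequality, and the analysis. Section \ref{sec_hard} proves the upper bound in Theorem \ref{thm_small}. The one-dimensional estimates are in the appendix.

\section{Preliminaries}\label{sec_prelim}

Let $M$ be a matroid on a finite set $E$, with rank function $r$. The values $X_e\geq0$ are independent and have finite means. Write $X_e=w_e(Q_e)$, where $w_e$ is non-increasing and the quantiles $Q_e$ are independent and uniform on $(0,1)$. The prophet's solution $G$ is found by running the greedy algorithm on the positive values, with ties broken by a fixed order on $E$. Define
\[a_e(\kappa)=\Pr[e\in G\mid Q_e=\kappa].\]
This function is non-increasing, and the prophet's expected profit is
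\begin{equation}\label{eqn_opt}
\opt=\sum_{e}\int_0^1w_e(\kappa)a_e(\kappa)\,d\kappa .
\end{equation}
An instance is $\varepsilon$-small if $\int_0^1a_e\leq\varepsilon$ for all $e$. A threshold test may be strict or weak, and a threshold may be infinite.

For $z\in[0,\infty]^E$, let $P_z$ contain each element $e$ independently with probability $1-\exp(-z_e)$. Put
\[R(z)=\E[r(P_z)],\qquad u_e(z)=\Pr[e\in\spn(P_z)],\qquad u_e^f(z)=\Pr[e\in\spn(P_z+f)].\]
Raising $z_f$ by $\delta$ amounts to adding $f$ to $P_z$ independently with probability $1-\exp(-\delta)$. Hence
\begin{equation}\label{eqn_deriv}
\frac{\partial R}{\partial z_f}=1-u_f,\qquad\frac{\partial u_e}{\partial z_f}=u_e^f-u_e .
\end{equation}
If $P_z+f$ spans $e$ and $P_z$ spans $f$, then $P_z$ spans $e$. The first two events are increasing, so Harris' inequality \cite{Harris} gives
\begin{equation}\label{eqn_harris}
u_e\geq u_e^f\cdot u_f .
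\end{equation}
We also need a classical fact from reliability theory \cite{BEM}.

\begin{lemma}\label{lem_ifra}
For finite $z$ and $s\in(0,1]$, we have $1-u_e(sz)\geq(1-u_e(z))^s$.
\end{lemma}

\begin{proof}
We prove this for the probability of any decreasing event, by induction on the number of coordinates. Fix a coordinate $f$ and let $\pi=\exp(-z_f)$. Let $h_0\geq h_1$ be the probabilities of the event under $P_z$, given that $f$ is absent and present, respectively. Since $t^s$ is concave and $h_1\geq\pi h_1$,
\[(\pi h_0+(1-\pi)h_1)^s-h_1^s\leq(\pi h_0)^s-(\pi h_1)^s .\]
So the $s$-th power of the probability under $P_z$ is at most $\pi^sh_0^s+(1-\pi^s)h_1^s$. By induction, this is at most the probability under $P_{sz}$.
\end{proof}

The function $\varphi(\theta)=1-\theta+\theta\ln\theta$ decreases from $1$ to $0$ on $[0,1]$. Let $y$ be its inverse, and let $\ell(u)=-\ln y(u)$. For $u\in(0,1)$,
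\begin{equation}\label{eqn_y}
y'(u)=-\frac{1}{\ell(u)},\qquad 1-u=y(u)(1+\ell(u)).
\end{equation}
The constant $\Gamma$ is defined by Kertz's equation \cite{Kertz},
\begin{equation}\label{eqn_kertz}
\int_0^1\frac{\Gamma\,d\theta}{1-\Gamma\varphi(\theta)}=1,
\end{equation}
and satisfies $0.7454<\Gamma<0.7455$.

\section{Overview of the single-item construction}\label{sec_old}

We restate the construction which Peng and Tang \cite{PT26} call the kernel $K_0$. Fix a target ratio $\rho\in(0,1)$ and let $S(\theta)=1-\rho\varphi(\theta)$. Fix a non-increasing function $a:(0,1)\to[0,1]$ with $\bar a=a(0+)>0$. For $\eta\in[0,1]$ and $\theta\in(0,1]$, define
\[h(\eta)=|\{\kappa:a(\kappa)>\eta\}|,\qquad k(\theta)=|\{\kappa:(1-\kappa)a(\kappa)>\theta\}|,\qquad\lambda(\theta)=-\ln(1-k(\theta)).\]
Both sets are initial intervals, and $\lambda(\theta)\leq\ln(1/\theta)$. Next, let
\[A(\eta)=\int_\eta^1h(t)\,dt,\qquad B(\theta)=\int_\theta^1\lambda(t)\,dt,\qquad\nu(\theta)=\int_\theta^1\frac{\rho\lambda(t)}{S(t)}\,dt .\]
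All three extend continuously to $0$. By Fubini's theorem, $A(\eta)=\int_0^1(a-\eta)^+$ and
\begin{equation}\label{eqn_B}
B(\theta)=\int_0^1\Big(a(\kappa)-\frac{\theta}{1-\kappa}\Big)^+d\kappa=\int_0^{k(\theta)}a(\kappa)\,d\kappa-\theta\lambda(\theta).
\end{equation}
On $[0,\bar a]$, both $A$ and $B$ decrease strictly from $\int_0^1a$ to $0$. So the equation $B(\theta(\eta))=A(\eta)$ defines an increasing homeomorphism $\eta\mapsto\theta(\eta)$ of $[0,\bar a]$. Finally, let
\[p(\eta)=\frac{\rho\exp(-\nu(\theta(\eta)))}{S(\theta(\eta))},\qquad\load_\rho(a)=\int_0^{\bar a}p(\eta)\,d\eta .\]
The map $\theta(\cdot)$ carries the measure $h(\eta)d\eta$ to $\lambda(\theta)d\theta$, because their tails are $A$ and $B$. Therefore
\begin{equation}\label{eqn_active}
\int_\eta^{\bar a}p(t)h(t)\,dt=\int_{\theta(\eta)}^{\bar a}\frac{\rho\lambda(t)}{S(t)}\exp(-\nu(t))\,dt=1-\exp(-\nu(\theta(\eta))).
\end{equation}
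The algorithm will use $p$ as a probability density, so it needs the load to be at most one.

\begin{proposition}[Universal feasibility of $K_0$ \cite{PT26}]\label{prop_PT}
There is a constant $\Gamma_0\approx0.7389$ such that $\load_{\Gamma_0}(a)\leq1$ for every $a$ as above.
\end{proposition}

In the notation of \cite{PT26}, the time is $\varphi(\theta)$, the area curve is $x\mapsto A(1-x)$, and the allocation is $B$. Their profile is the density of the image of $a(\kappa)d\kappa$ under $\kappa\mapsto1-(1-\kappa)a(\kappa)$. The next lemma, proved in Appendix \ref{app_load}, does not depend on their analysis.

\begin{lemma}\label{lem_load}
For every $a$, we have $\load_{0.73}(a)\leq1$. If $\int_0^1a\leq\varepsilon$ and $\rho\leq\Gamma$, then $\load_\rho(a)\leq\rho/\Gamma+9\varepsilon$.
\end{lemma}

\section{The Algorithm}\label{sec_alg}

Discard the elements which almost never belong to $G$. Apply Section \ref{sec_old} to each remaining function $a_e$, and mark the resulting objects with the subscript $e$. Suppose that all loads are at most one. The algorithm proceeds as follows.
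\begin{enumerate}
\item Independently for each $e$, draw $\eta_e\in(0,\bar a_e)$ with density $p_e$. With the remaining probability $1-\load_\rho(a_e)$, skip $e$.
\item Call $e$ \textit{active} if it is not skipped and $Q_e<h_e(\eta_e)$. Its expected value when active is $v_e(\eta_e)$, where
\[v_e(\eta)=\frac{1}{h_e(\eta)}\int_0^{h_e(\eta)}w_e(\kappa)\,d\kappa .\]
\item Inspect the elements in decreasing order of $v_e(\eta_e)$. Accept each active element which keeps the accepted set independent.
\end{enumerate}
Let $\alg$ denote the expected profit. The next three subsections show that $\alg\geq\rho\cdot\opt$.

\subsection{The rank inequality}

\begin{theorem}\label{thm_rank}
Let $M$ be laminar or series-parallel. For all $\nu,z\in[0,\infty]^E$, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eqn_rank}
R(z)\leq R(\nu)+\sum_ez_e\,y(u_e(\nu)).
\end{equation}
\end{theorem}

Suppose that a unit of $z_e$ costs $y(u_e(\nu))$. The theorem says that the rank one can buy, net of its cost, is at most $R(\nu)$. In rank one, the best net gain at price $\theta$ is $\max_z(1-\exp(-z)-\theta z)=\varphi(\theta)$, so the inequality is tight for every $\nu$.

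The proof uses two lemmas. The first is the only place where we use a special property of the two classes, apart from the fact that they are closed under minors. (For a laminar matroid, contracting a non-loop $f$ lowers by one the capacities of the sets which contain $f$.)

\begin{lemma}\label{lem_pair}
Let $M$ be laminar or series-parallel, without loops. Let $H$ and $Z$ be disjoint non-empty sets with the same span. Then there are $f\in H$ and $e\in Z$ such that every subset of $H$ which spans $e$ also spans $f$, and every subset of $Z$ which spans $f$ also spans $e$.
\end{lemma}

\begin{proof}
Suppose that $M$ is laminar. Add $E$ to the defining family, with capacity $|E|$, if it is not already there. Let $D$ be a minimal set in the family which meets both $H$ and $Z$. Take any $f\in D\cap H$ and $e\in D\cap Z$.

Let $I\subseteq H$ be an independent set which spans $e$. Then $I$ fills the capacity of some set $D'\ni e$ of the family. This capacity is positive, since $e$ is not a loop, so $D'$ meets both $H$ and $Z$. The sets $D$ and $D'$ share $e$, so they are nested, and minimality gives $D\subseteq D'$. Thus $f\in D'$, and $I$ spans $f$. The other claim is symmetric.

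Now suppose that $M$ is series-parallel, and let $m\geq1$ be the rank of $H$. A basis of $H$ and a basis of $Z$ together form a graph of rank $m$ with $2m$ edges. A simple graph on $n\geq2$ vertices without a $K_4$ minor has at most $2n-3$ edges \cite{Duffin}. Applied to each component, this shows that a simple such graph of rank $m$ has at most $2m-1$ edges. So two of our edges are parallel. They come from different bases, and we take them as $f$ and $e$.
\end{proof}

The second lemma bounds the effect of the convexity of $y$ over a jump of the size that (\ref{eqn_harris}) permits. Let $C(v)=\ell(v)/(1+\ell(v))$.

\begin{lemma}\label{lem_jump}
If $u,v\in(0,1)$ and $u\leq u'\leq\min(1,u/v)$, then
\[y(u)-y(u')\geq C(v)\cdot\frac{u'-u}{\ell(u)} .\]
\end{lemma}

\begin{proof}
Assume $u'>u$, and let $m(u,u')$ be the average of $\ell(u)/\ell(t)$ over $t\in[u,u']$. By (\ref{eqn_y}), we have to show that $m(u,u')\geq C(v)$. As $\ell$ is increasing, $m$ is decreasing in $u'$. Also,
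\[m(u,1)=\frac{y(u)\ell(u)}{1-u}=C(u).\]
Since $C$ is increasing, this settles the case $u\geq v$.

Let $u<v$. By (\ref{eqn_y}),
\[\frac{d\ln\ell}{d\ln u}=\frac{u}{y\ell^2}=\frac{\exp(\ell)-1-\ell}{\ell^2},\]
which is increasing. Hence $\ell(u)/\ell(tu)\geq\ell(v)/\ell(tv)$ for all $t\in[1,1/v)$. Averaging over $t$ gives
\[m(u,u')\geq m(u,u/v)\geq m(v,1)=C(v).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rank}]
We use induction on $|E|$, the empty matroid being trivial. Loops contribute nothing to (\ref{eqn_rank}), so assume that there are none. Let
\[J=R(z)-R(\nu)-\sum_ez_e\,y(u_e(\nu)).\]
This function is upper semicontinuous on the compact set $[0,\infty]^E\times[0,\infty]^E$. Choose a maximizer $(\nu,z)$, and suppose for contradiction that $J>0$.

For $f\in E$, let $J_f$ be the same expression for $M/f$, evaluated at the restrictions of $\nu$ and $z$. By induction, $J_f\leq0$. The rank of $P-f$ in $M/f$ is $r(P+f)-1$, and $y(u_f^f)=y(1)=0$. Therefore
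\begin{equation}\label{eqn_contract}
J_f-J=u_f(\nu)-u_f(z)+\sum_ez_e\big(y(u_e(\nu))-y(u_e^f(\nu))\big).
\end{equation}
It suffices to find an $f$ for which the right side is non-negative.

If $\nu_f=\infty$, then $u_f(\nu)=1$, and this $f$ works. So let $\nu$ be finite. Then $u_e(\nu)<1$ for all $e$, and $J>0$ forces $z$ to be finite and non-zero. Let $H$ be the support of $\nu$, and $Z$ the support of $z$. By (\ref{eqn_deriv}), optimality in $z_e$ gives
\begin{equation}\label{eqn_focz}
1-u_e(z)=y(u_e(\nu))\qquad\text{for }e\in Z.
\end{equation}
The left side is less than one, so $u_e(\nu)>0$ for $e\in Z$. In particular, $Z\subseteq\spn(H)$, and $H$ is non-empty. By (\ref{eqn_deriv}) and (\ref{eqn_y}), optimality in $\nu_f$ gives
\begin{equation}\label{eqn_focnu}
\sum_{e\in Z}z_e\,\frac{u_e^f(\nu)-u_e(\nu)}{\ell(u_e(\nu))}=1-u_f(\nu)\qquad\text{for }f\in H.
\end{equation}

We claim that some $f\in H$ satisfies
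\begin{equation}\label{eqn_tight}
1-u_f(z)\geq y(u_f(\nu)).
\end{equation}
An element of $H\cap Z$ does so by (\ref{eqn_focz}). An element of $H\setminus\spn(Z)$ does so because $u_f(z)=0$. If neither exists, then $H$ and $Z$ are disjoint and have the same span. Lemma \ref{lem_pair} then gives $f\in H$ and $e\in Z$ with $u_e(\nu)\leq u_f(\nu)$ and $u_f(z)\leq u_e(z)$. Hence
\[1-u_f(z)\geq1-u_e(z)=y(u_e(\nu))\geq y(u_f(\nu)),\]
which proves the claim.

Fix this $f$, and let $v=u_f(\nu)\in(0,1)$. By (\ref{eqn_harris}), Lemma \ref{lem_jump} applies with $u=u_e(\nu)$ and $u'=u_e^f(\nu)$, for every $e\in Z$. Together with (\ref{eqn_focnu}), it shows that the sum in (\ref{eqn_contract}) is at least $C(v)(1-v)=y(v)\ell(v)$. By (\ref{eqn_tight}) and (\ref{eqn_y}), the remaining terms satisfy
\[u_f(\nu)-u_f(z)\geq v-1+y(v)=-y(v)\ell(v).\]
Thus $J_f\geq J>0$, a contradiction.
\end{proof}

\subsection{Scaling the inequality}

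We need a version of (\ref{eqn_rank}) in which both the spanning probabilities and the conclusion are scaled by $\rho$. From here on, $M$ may be any matroid which satisfies (\ref{eqn_rank}).

\begin{lemma}\label{lem_thin}
Let $D\subseteq E$ and $\theta\in(0,1]^E$. Suppose that $u_e(\nu)\geq\rho\varphi(\theta_e)$ for all $e\in D$. Then every finite $z$ supported on $D$ satisfies
\[\rho\Big(R(z)-\sum_ez_e\theta_e\Big)\leq R(\nu).\]
\end{lemma}

\begin{proof}
For $c\in[\rho,1]$, let $\theta_e(c)=y(c\varphi(\theta_e))\geq\theta_e$. Let $N(c)$ be the maximum of $R(z)-\sum_ez_e\theta_e(c)$ over all $z$ supported on $D$. Since $\partial R/\partial z_e\leq\exp(-z_e)$, we may restrict to $z_e\leq\ln(1/\theta_e)$. So the maximum is attained, and $N$ is continuous. For $e\in D$ we have $\theta_e(\rho)\geq y(u_e(\nu))$, so (\ref{eqn_rank}) gives $N(\rho)\leq R(\nu)$. It remains to show that $N(c)/c$ is non-increasing.

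Fix $c\in(\rho,1]$ and a maximizer $z$. Write $t_e=\theta_e(c)$. All sums below run over the support of $z$, where $t_e=1-u_e(z)\in(0,1)$. By (\ref{eqn_deriv}) and Lemma \ref{lem_ifra},
\[N(c)=\sum_ez_e\int_0^1\big(1-u_e(sz)-t_e\big)\,ds\geq\sum_ez_e\int_0^1(t_e^s-t_e)\,ds=\sum_ez_e\frac{\varphi(t_e)}{\ln(1/t_e)} .\]
On the other hand, using the same $z$ at $c'<c$ gives
\[N(c)-N(c')\leq\sum_ez_e(\theta_e(c')-\theta_e(c)).\]
By (\ref{eqn_y}), we have $-\theta_e'(c)=\varphi(t_e)/(c\ln(1/t_e))$. So the upper left derivative of $N$ at $c$ is at most $N(c)/c$. The continuous function $N(c)/c$ thus has a non-positive upper left derivative at every point of $(\rho,1]$, and it is non-increasing.
\end{proof}

\subsection{Analysis of the profit}

For $\theta\in[0,1]^E$, write $\boldsymbol{\nu}(\theta)$ for the vector $(\nu_e(\theta_e))_{e\in E}$. The next lemma lets every element have its own $\theta_e$. This freedom is what allows us to sort the elements by $v_e$.

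\begin{lemma}\label{lem_prefix}
For every $\theta\in[0,1]^E$, we have $R(\boldsymbol{\nu}(\theta))\geq\rho\sum_eB_e(\theta_e)$.
\end{lemma}

\begin{proof}
It suffices to consider a $\theta$ which maximizes the continuous function
\[\Delta(\theta)=\rho\sum_eB_e(\theta_e)-R(\boldsymbol{\nu}(\theta)).\]
Let $D=\{e:B_e(\theta_e)>0\}$. For $e\in D$, the function $\lambda_e$ is positive just to the right of $\theta_e$. As a function of $\theta_e$ alone, $\Delta$ is absolutely continuous, with derivative
\[\rho\lambda_e(\theta_e)\Big(\frac{1-u_e(\boldsymbol{\nu}(\theta))}{S(\theta_e)}-1\Big)\]
almost everywhere. The bracket is continuous. If it were positive at the maximizer, a small increase of $\theta_e$ would increase $\Delta$. Hence $u_e(\boldsymbol{\nu}(\theta))\geq\rho\varphi(\theta_e)$ for all $e\in D$.

Let $\delta\in(0,1)$ and $\theta'_e=\max(\theta_e,\delta)$. The last inequality remains true with $\varphi(\theta'_e)$ on the right. Put $z_e=\lambda_e(\theta'_e)$ on $D$, and $z_e=0$ elsewhere. The set $P=\{e\in D:Q_e<k_e(\theta'_e)\}$ is distributed as $P_z$. Since $G$ is independent,
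\[\sum_{e\in D}\int_0^{k_e(\theta'_e)}a_e(\kappa)\,d\kappa=\E|G\cap P|\leq R(z).\]
By (\ref{eqn_B}) and Lemma \ref{lem_thin},
\[\rho\sum_{e\in D}B_e(\theta'_e)\leq\rho\Big(R(z)-\sum_ez_e\theta'_e\Big)\leq R(\boldsymbol{\nu}(\theta)).\]
Letting $\delta\to0$ gives $\Delta(\theta)\leq0$.
\end{proof}

\begin{theorem}\label{thm_transfer}
Suppose that $M$ satisfies (\ref{eqn_rank}), and that $\load_\rho(a_e)\leq1$ for all $e$. Then $\alg\geq\rho\cdot\opt$, and some fixed-threshold algorithm also earns at least $\rho\cdot\opt$.
\end{theorem}

\begin{proof}
Condition on the outcome of step 1 and on the set of active elements. The accepted set is then determined, and each accepted element $e$ has expected value $v_e(\eta_e)$. Let $W_x$ be the set of active elements with $v_e(\eta_e)>x$. Step 3 is the greedy algorithm for these weights, so it accepts exactly $r(W_x)$ elements of $W_x$. Hence
\[\alg=\int_0^\infty\E[r(W_x)]\,dx .\]

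The function $v_e$ is non-decreasing, since $h_e$ and $w_e$ are non-increasing. So $\{\eta:v_e(\eta)>x\}$ is an interval with endpoints $\xi_e(x)$ and $\bar a_e$, where we put $\xi_e(x)=\bar a_e$ if it is empty. By (\ref{eqn_active}), $W_x$ is distributed as $P_{\boldsymbol{\nu}(\theta)}$ for the vector $\theta$ with coordinates $\theta_e(\xi_e(x))$. Lemma \ref{lem_prefix} and the definition of $\theta_e(\cdot)$ give
\[\E[r(W_x)]\geq\rho\sum_eA_e(\xi_e(x)).\]
Now
\[\int_0^\infty A_e(\xi_e(x))\,dx=\int_0^{\bar a_e}v_e(\eta)h_e(\eta)\,d\eta=\int_0^{\bar a_e}\int_0^{h_e(\eta)}w_e(\kappa)\,d\kappa\,d\eta=\int_0^1w_e(\kappa)a_e(\kappa)\,d\kappa .\]
Summing over $e$ and using (\ref{eqn_opt}), we get $\alg\geq\rho\cdot\opt$.

The test $Q_e<h_e(\eta_e)$ can be implemented by a threshold on $X_e$, with an independent coin that decides a tie. Some outcome of step 1 and of these coins earns at least the average, and it defines a fixed-threshold algorithm.
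\end{proof}

\subsection{The Overall Competitive Ratio}

Theorem \ref{thm_all} follows from Theorem \ref{thm_rank}, Theorem \ref{thm_transfer}, and Proposition \ref{prop_PT}. Using Lemma \ref{lem_load} in place of Proposition \ref{prop_PT} gives the ratio $0.73$.

For the first part of Theorem \ref{thm_small}, we may assume $\varepsilon<1/9$, since otherwise $\Gamma-7\varepsilon<0$. Take $\rho=\Gamma(1-9\varepsilon)\geq\Gamma-7\varepsilon$. All loads are at most one by Lemma \ref{lem_load}, so Theorem \ref{thm_transfer} applies.

The standard reduction from revenue to virtual values \cite{Myerson,CHMS} gives the following.

\begin{corollary}\label{cor_rev}
Consider independent single-parameter buyers with finite means, under a laminar or series-parallel constraint. Posting fixed prices in a fixed order earns at least a $\Gamma_0$ fraction of the optimal revenue. The fraction is at least $\Gamma-7\varepsilon$ if the positive parts of the ironed virtual values form an $\varepsilon$-small instance.
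\end{corollary}

\begin{proof}
Let $w_e$ be the positive part of the ironed virtual value, as a function of the quantile. By \cite{Myerson}, the optimal revenue is $\opt$. The function $a_e$ vanishes where $w_e$ does, so $w_e$ is positive below $h=h_e(\eta_e)$. By the definition of ironing, a lottery over at most two prices sells with probability $h$ and has expected revenue $\int_0^hw_e$. Offer this lottery in place of the test in step 2. The expected revenue is $\alg$, and the lotteries can be fixed by averaging.
\end{proof}

\section{The Matching Hardness Result}\label{sec_hard}

The second part of Theorem \ref{thm_small} follows from the classical i.i.d.\ examples. Fix $\varepsilon,\delta>0$. By \cite{HK,Kertz}, for all large $n$ there are $n$ i.i.d.\ values with expected maximum $1$ on which no stopping rule earns more than $\Gamma+\delta$. Take $n\geq1/\varepsilon$, and add independent uniform noise from $[0,\delta]$ to each value. The prophet's profit does not decrease. An algorithm gains at most $\delta$, because it could have generated the noise itself.

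The values are still i.i.d., so choosing the order does not help. They now have no atoms, so each is the maximum with probability $1/n\leq\varepsilon$. The constraint of picking one element is both laminar and series-parallel. Thus no algorithm guarantees more than $\Gamma+2\delta$ on $\varepsilon$-small instances, for any $\delta>0$.

\section{Concluding Remarks}

For laminar and series-parallel matroids, the optimal order-selection ratio lies between $\Gamma_0\approx0.7389$ and $\Gamma\approx0.7454$, and it tends to $\Gamma$ in large markets. The remaining gap comes entirely from the load of a single element, and not from the matroid.

The main open question is whether (\ref{eqn_rank}) holds for every matroid. By Theorem \ref{thm_transfer}, a positive answer would extend all our results to general matroids. Our induction covers any minor-closed class which satisfies Lemma \ref{lem_pair}. Outside such classes, the case we cannot handle is a maximizer in which $\nu$ and $z$ have disjoint supports with the same span. It also remains open how much of the gain survives in random order.

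\appendix

\section{Proofs omitted from Section \ref{sec_old}}\label{app_load}

Throughout, $L=\ln(1/\theta)$, so that $S'(\theta)=\rho L$ and $\lambda\leq L$. Let $\eta(\cdot)$ be the inverse of $\theta(\cdot)$, extended by $\eta(\theta)=\bar a$ for $\theta>\bar a$.

\begin{lemma}\label{lem_eta}
For $\theta\in(0,1]$, we have $\eta(\theta)\leq\theta(1+\lambda(\theta))$.
\end{lemma}

\begin{proof}
This is clear for $\theta\geq\bar a$. Otherwise, write $k=k(\theta)<1$, $\lambda=\lambda(\theta)$, and $F(\kappa)=\int_0^\kappa a$. We have $A(\eta)=\max_\kappa(F(\kappa)-\eta\kappa)$, and $A$ is strictly decreasing until it reaches zero. So it suffices to show that, for all $\kappa\in[0,1]$,
\begin{equation}\label{eqn_eta}
F(\kappa)-\theta(1+\lambda)\kappa\leq B(\theta).
\end{equation}
Let $\kappa\leq k$. The first formula in (\ref{eqn_B}) gives $B(\theta)\geq F(\kappa)+\theta\ln(1-\kappa)$. Also,
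\[-\ln(1-\kappa)\leq\kappa(1-\ln(1-\kappa))\leq\kappa(1+\lambda).\]
Together, these prove (\ref{eqn_eta}).

To the right of $k$, we have $a\leq a(k+)\leq\theta/(1-k)$. So for $\kappa\geq k$, the left side of (\ref{eqn_eta}) is at most
\[F(k)+\theta\,\frac{\kappa-k}{1-k}-\theta(1+\lambda)\kappa .\]
This expression is affine in $\kappa$. It is at most $B(\theta)$ at $\kappa=k$ by the first case, and it equals $B(\theta)$ at $\kappa=1$ by (\ref{eqn_B}).
\end{proof}

Define
\[c(\theta)=\frac{\rho\theta}{S(\theta)},\qquad\tau(\theta)=\int_0^\theta\frac{\rho\,dt}{S(t)},\qquad T=\tau(1).\]
Since $S$ is increasing, $\tau\geq c$.

\begin{lemma}\label{lem_excess}
$\displaystyle\load_\rho(a)\leq T+\int_0^1\frac{\rho}{S}\Big(c\lambda(L-1-\lambda)\Big)^+d\theta$.
\end{lemma}

\begin{proof}
Let $\sigma=\exp(-\nu)\leq1$ and $g=\sigma/S$. Then $\sigma(1)=g(1)=1$, and almost everywhere
\[\sigma'=\frac{\rho\lambda\sigma}{S},\qquad-g'=\frac{\rho(L-\lambda)\sigma}{S^2}\geq0 .\]
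By Fubini's theorem and Lemma \ref{lem_eta},
\[\load_\rho(a)=\rho\bar a+\rho\int_0^1(-g')\,\eta(\theta)\,d\theta\leq\rho+\int_0^1\frac{\rho}{S}\,\sigma c\,(1+\lambda)(L-\lambda)\,d\theta .\]
Expand $(1+\lambda)(L-\lambda)=L+\lambda(L-1-\lambda)$. The function $\tau-c$ has derivative $\rho cL/S$, and it runs from $0$ to $T-\rho$. So the term $L$ contributes at most $T-\rho$. The other term contributes at most the integral in the statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_load}]
We begin with the second claim. For $\rho\leq\Gamma$, Equation (\ref{eqn_kertz}) gives $T\leq\rho/\Gamma$. By (\ref{eqn_B}), we have $\theta\lambda(\theta)\leq\int_0^1a\leq\varepsilon$. As $S\geq1-\rho$, the integral in Lemma \ref{lem_excess} is at most
\[\int_0^1\frac{\rho^2\,\theta\lambda L}{S^2}\,d\theta\leq\Big(\frac{\Gamma}{1-\Gamma}\Big)^2\varepsilon\int_0^1L\,d\theta\leq9\varepsilon .\]

Now let $\rho=0.73$. For $s>1$, put $I(s)=\int_0^1d\theta/(s-\varphi(\theta))$. Then $T=I(1/\rho)$ and $I(1/\Gamma)=1$. Jensen's inequality gives $-I'\geq I^2$, that is, $(1/I)'\geq1$. Therefore
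\[\frac1T\geq1+\frac1\rho-\frac1\Gamma>1+1.3698-1.3416,\qquad\text{so}\qquad T<0.9726 .\]

Next, $\lambda(L-1-\lambda)$ is non-positive for $L\leq1$, and it is at most $(L-1)^2/4$ otherwise. Substitute $t=L-1$. Then $\rho\,|d\theta|/S=c\,dt$, and
\[\frac1c=\Big(\frac1\rho-1\Big)\exp(t+1)+2+t\geq\exp(t)+2+t ,\]
because $(1/\rho-1)\exp(1)>1$. Comparing Taylor series for $t\geq0$,
\[\exp(t)+2+t-2.9\exp(2t/3)\geq0.1+0.066t-0.145t^2+0.023t^3+0.017t^4\geq0 .\]
The last step uses $0.1+0.017t^4\geq0.08t^2$ and $0.066t+0.023t^3\geq0.07t^2$, both by the AM-GM inequality. Hence the integral in Lemma \ref{lem_excess} is at most
\[\frac14\int_0^\infty c^2t^2\,dt\leq\frac{1}{4\cdot2.9^2}\int_0^\infty t^2\exp(-4t/3)\,dt=\frac{27/32}{4\cdot2.9^2}<0.0251 .\]
The load is thus less than $0.9726+0.0251<1$.
\end{proof}

\end{document}
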